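\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm, amsfonts, enumerate}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\ep}{\varepsilon}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{On the error term in the Ramsey-Tur\'an problem for 4-cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a $K_4$-free graph on $n$ vertices with independence number $\alpha n\le n/600$ has at most
$\bigl(\frac18+\frac{\alpha-\alpha^2}{2}-c\sqrt{\log\log n/\log n}\,\bigr)n^2$ edges, where $c>0$ is an absolute constant.
The negative term is new, and it matches the construction of Fox, Loh and Zhao up to a factor of $O(\log\log n)$.
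In particular, the least independence number of a $K_4$-free graph with at least $n^2/8$ edges is $n(\log n)^{-1/2+o(1)}$.
\end{abstract}

\section{Introduction}

Ramsey-Tur\'an theory, initiated by S\'os~\cite{TS}, asks how dense an $H$-free graph can be if it has no large independent set; see~\cite{STS} for a survey. We write $RT(n,H,m)$ for the largest size of an $H$-free graph on $n$ vertices whose independence number is \emph{at most} $m$. Our subject is the case $H=K_4$. We put $\alpha=m/n$ and
$$\xi=\xi(n)=\frac{(\log\log n)^{3/2}}{(\log n)^{1/2}}.$$

Szemer\'edi~\cite{Sz} showed that $RT(n,K_4,m)\le (1/8+o(1))n^2$ if $m=o(n)$, and the geometric construction of Bollob\'as and Erd\H os~\cite{BE} shows that $1/8$ is the right constant. Bollob\'as and Erd\H os also asked about the \emph{critical window}: how small is $w(n)$, the least independence number of a $K_4$-free graph with $n$ vertices and at least $n^2/8$ edges? The best bounds known to us are due to Fox, Loh and Zhao (Theorems 1.8 and 1.9 in~\cite{FLZ}).

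\begin{theorem}\label{FLZthm}
There are constants $c,C>0$ such that $c\,n\frac{\log\log n}{\log n}\le w(n)\le C\xi n$ for all large $n$.
\end{theorem}

These bounds differ by a factor of $(\log n)^{1/2+o(1)}$. Above the window the construction of~\cite{FLZ} gives
\begin{equation}\label{lower}
RT(n,K_4,m)\ge \frac{n^2}{8}+(\alpha-\alpha^2)\frac{n^2}{2}-C\xi n^2 \qquad\text{for } C\xi\le \alpha\le 1/600,
\end{equation}
with a suitable constant $C$ (we recall the argument in Section~\ref{sharp}). L\"uders and Reiher~\cite{LR} proved that the first two terms on the right are an upper bound when $\alpha$ is below a constant that comes from the Regularity lemma. Csaba~\cite{Cs} avoided the Regularity lemma and obtained the following explicit version.

\begin{theorem}\label{Csthm}
Let $G$ be a $K_4$-free graph on $n\ge 500^{5000}$ vertices, and assume that $\alpha=\alpha(G)/n\le 500^{-5000}$. Then $e(G)\le (n^2+n)/8+(\alpha-\alpha^2)n^2/2$.
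\end{theorem}

We strengthen Theorem~\ref{Csthm} in two directions. We enlarge the range to $\alpha\le 1/600$, with no further condition on $n$. We also replace the term $+n/8$ by a negative term, which accounts for the loss in~\eqref{lower} up to a factor of $O(\log\log n)$.

\begin{theorem}\label{main}
Let $m$ and $n$ be positive integers with $\alpha=m/n\le 1/600$. If $G$ is a $K_4$-free graph on $n$ vertices with $\alpha(G)\le m$, then
$$e(G)\le \frac{n^2}{8}+(\alpha-\alpha^2)\frac{n^2}{2}-10^{-7}\,n^2\sqrt{\frac{\log\log n+\log(1/\alpha)}{\log n}}.$$
\end{theorem}

Together with Theorem~\ref{FLZthm} and~\eqref{lower}, this determines the power of $\log n$ both in the critical window and in the error term.

\begin{cor}\label{window}
There are constants $c,C>0$ such that for all large $n$
$$c\,n\sqrt{\frac{\log\log n}{\log n}}\le w(n)\le C\,n\frac{(\log\log n)^{3/2}}{\sqrt{\log n}}.$$
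Moreover, uniformly for $C\xi\le\alpha\le 1/600$,
$$RT(n,K_4,m)=\frac{n^2}{8}+(\alpha-\alpha^2)\frac{n^2}{2}-\frac{n^2}{(\log n)^{1/2+o(1)}}.$$
\end{cor}

We were not able to remove the remaining factor of $\log\log n$. However, we can solve a closely related problem up to a constant factor. Call a graph \emph{$m$-bounded} if its independence number is at most $m$ and each of its edges lies in at most $m$ triangles. In a $K_4$-free graph the common neighborhood of an edge is independent, so a $K_4$-free graph $G$ with $\alpha(G)\le m$ is $m$-bounded.

\begin{theorem}\label{book}
The least $m$ for which there is an $m$-bounded graph with $n$ vertices and at least $n^2/8$ edges is $\Theta\bigl(n\sqrt{\log\log n/\log n}\,\bigr)$.
\end{theorem}

Thus our lower bound for $w(n)$ is the best one that can be deduced from $m$-boundedness alone. We did not optimize the constants in Theorem~\ref{main}. A known graph shows that $1/600$ cannot be replaced by $11/127$, see Section~\ref{sharp}.

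The negative term comes from a connection with metric geometry. Lemma~\ref{cube} below is a form of the structure theorem of Arora, Rao and Vazirani~\cite{ARV}, as sharpened by Lee~\cite{Lee}. Karakostas~\cite{Ka} used that theorem for nearly antipodal vectors in the vertex cover problem, and tail estimates of the type we need are given by Chang, Naor and Ren~\cite{CNR}. We include a short direct proof; the idea of following the expected maximum of a Gaussian process over growing balls is taken from Rothvoss's exposition~\cite{Ro}. The overall plan of passing to large minimum degree, finding two triangle-free parts and excluding short odd cycles follows~\cite{FLZ,LR,Cs}. Our way of finding the two parts is related to the iterative shrinking in~\cite{Cs}, but it needs only two rounds.

Section~\ref{tools} contains the tools, and Theorem~\ref{main} is proved in Section~\ref{proof}. In Section~\ref{sharp} we discuss constructions, and prove Corollary~\ref{window} and Theorem~\ref{book}.

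\section{Notation and main tools}\label{tools}

We write $N(v)$ for the neighborhood of a vertex $v$, $\deg(v,S)=|N(v)\cap S|$, and $\delta(G)$ for the minimum degree. For disjoint sets $S,T$ the number of edges between them is $e(S,T)$, and $d(S,T)=e(S,T)/(|S||T|)$. The set of endpoints of the walks of length exactly $k$ starting at $x$ is denoted by $W_k(x)$. Logarithms are natural unless a base is shown. For $n\ge 3$ and $1/n\le\rho\le 1$ let
$$\lambda(n,\rho)=\sqrt{\frac{\log\log n+\log(1/\rho)}{\log n}},$$
and note that $\lambda(n,\rho)\le\sqrt2$.

From now on $m$ is a positive integer. Induced subgraphs of an $m$-bounded graph are $m$-bounded. The \emph{deficit} of a graph $F$ on $j$ vertices is
$$D(F)=\frac{j^2}{8}+\frac{mj-m^2}{2}-e(F).$$
In this notation Theorem~\ref{main} states that $D(G)\ge 10^{-7}\lambda(n,\alpha)n^2$.

\begin{obs}\label{basic}
Let $S$ and $T$ be vertex sets in an $m$-bounded graph $G$.
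\begin{enumerate}[(a)]
\item If $xy$ is an edge, then $\deg(x,S)+\deg(y,S)\le |S|+m$. Hence at most $m$ vertices have more than $(|S|+m)/2$ neighbors in $S$.
\item The vertices having more than $|S|/3+m$ neighbors in $S$ span no triangle.
\item If $G[S]$ is triangle-free, or $S$ is the neighborhood of a vertex, then $G[S]$ has maximum degree at most $m$.
\item If $S$ and $T$ are disjoint, then $e(S,T)\le (|S||T|+m|S|+m|T|)/2$.
\end{enumerate}
\end{obs}

\begin{proof}
Adjacent vertices have at most $m$ common neighbors. This gives the inequality in (a), so the vertices described there form an independent set. It also shows that the degrees into $S$ of the vertices of a triangle sum to at most $|S|+3m$, which gives (b). Part (c) is immediate from the definition. For (d), at most $m$ vertices of $T$ have more than $(|S|+m)/2$ neighbors in $S$, and each exceeds this number by at most $|S|/2$.
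\end{proof}

The next lemma was proved in~\cite[Lemma 7.1]{LR} under the additional assumption that there is no cycle of length 7.

\begin{lemma}\label{short}
If a graph $F$ has no cycle of length 3 or 5, then $e(F)\le\alpha(F)^2$.
\end{lemma}

\begin{proof}
We use induction on the order of $F$. Let $x$ be a vertex of maximum degree $\Delta$; we may assume that $\Delta\ge1$. There is no closed walk of length 3 or 5, so $N(x)$ and $W_2(x)$ are independent sets. Let $F'$ be obtained by deleting $N(x)\cup W_2(x)$. Every deleted edge meets $W_2(x)$, so at most $\alpha(F)\Delta$ edges are deleted. No edge joins $N(x)$ to $F'$, so $\alpha(F')\le\alpha(F)-\Delta$. Therefore $e(F)\le \alpha(F)\Delta+(\alpha(F)-\Delta)^2\le\alpha(F)^2$.
\end{proof}

\subsection{Passing to large minimum degree}

We begin with a crude bound, which holds without any relation between $m$ and the order.

\begin{claim}\label{crude}
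An $m$-bounded graph on $j$ vertices has minimum degree at most $(2j+11m)/7$.
\end{claim}

\begin{proof}
Suppose that the minimum degree $\delta$ is larger, and let $S$ be the neighborhood of a vertex of degree $\delta$. We have $\sum_y\deg(y,S)\ge\delta^2$ and
$$\delta(\delta-m)>(2j+11m)(2j+4m)/49=(4j^2+30jm+44m^2)/49>jm.$$
Thus $\delta^2>m\delta+jm$, and so more than $m$ vertices have more than $m$ neighbors in $S$. By Observation~\ref{basic}(a), one of them, say $t$, has at most $(\delta+m)/2$ neighbors in $S$. Then $U=S\cup N(t)$ has at least $(3\delta-m)/2$ elements. The set $S\cap N(t)$ spans an edge, and both ends of this edge have at most $2m$ neighbors in $U$. Applying Observation~\ref{basic}(a) to the complement of $U$ we get $2(\delta-2m)\le j-(3\delta-m)/2+m$. This says $7\delta\le 2j+11m$, a contradiction.
\end{proof}

\begin{lemma}\label{reduce}
Let $G$ be an $m$-bounded graph on $n\ge600m$ vertices with $D(G)<n^2/25000$. Then $G$ has an induced subgraph $H$ on $u\ge100m$ vertices such that
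$$\delta(H)>\frac{9u+78m}{37}\qquad\text{and}\qquad D(G)\ge D(H)+\frac{(n-u)n}{950}.$$
\end{lemma}

\begin{proof}
Let $G_n=G$, and obtain $G_{j-1}$ from $G_j$ by deleting a vertex of minimum degree. Let $u$ be the largest $j\in[100m,n]$ with $\delta(G_j)>(9j+78m)/37$. If there is no such $j$, put $u=100m$. For $j>u$ we have
$$D(G_j)-D(G_{j-1})\ge\frac j4-\frac18+\frac m2-\frac{9j+78m}{37}=\frac{j-238m-18.5}{148}.$$
Summing over $u<j\le n$, and using $u\ge100m$ and $n\ge600m$, we obtain
$$D(G)-D(G_u)\ge\frac{(n-u)(n+u-476m-36)}{296}\ge\frac{(n-u)(n-412m)}{296}\ge\frac{(n-u)n}{950}.$$
If $u>100m$, then $H=G_u$ is as required. If $u=100m$, then Claim~\ref{crude} gives $e(G_u)\le\sum_{j\le u}(2j+11m)/7\le1600m^2$, so $D(G_u)\ge-301m^2$. In this case
$$D(G)\ge\Bigl(\frac{5}{6\cdot950}-\frac{301}{600^2}\Bigr)n^2>\frac{n^2}{25000},$$
contrary to our assumption.
\end{proof}

\subsection{Finding a large independent set}

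We use two standard facts about a standard Gaussian vector $g\in\mathbb R^N$, see~\cite[Section 2.5 and Theorem 5.6]{BLM}. First, the expected maximum of $\langle g,v\rangle$ over at most $n$ unit vectors $v$ is at most $\sqrt{2\log n}$. Second, if $\varphi$ is $\sigma$-Lipschitz and $t>0$, then each of the events $\varphi(g)-\EE\varphi(g)>t$ and $\varphi(g)-\EE\varphi(g)<-t$ has probability at most $e^{-t^2/(2\sigma^2)}$.

\begin{lemma}\label{cube}
Let $\ep>0$, and let $F$ be a graph on $n$ vertices. Suppose that a vector from $\{-1,1\}^N$ is assigned to each vertex so that the vectors of adjacent vertices agree in at most $\ep N$ coordinates. Then
$$\alpha(F)\ge\frac{1}{150}\,n^{1-C_0\ep^2},\qquad\text{where } C_0=2\cdot10^6.$$
\end{lemma}

\begin{proof}
We may assume that $\ep\le1/320$, since otherwise $C_0\ep^2>1$. We may also assume that $F$ has no isolated vertices, as these can be added to any independent set. Put
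$$J=\Bigl\lfloor\frac{1}{320\ep}\Bigr\rfloor\ge\frac1{640\ep},\qquad s=\max\Bigl\{1,\frac{\sqrt{2\log n}}{J}\Bigr\}.$$
Let $v_x$ be the vector of $x$ divided by $\sqrt N$, so that $v_x$ is a unit vector. If $y\in W_k(x)$, then $v_y$ and $(-1)^kv_x$ differ in at most $k\ep N$ coordinates. Hence
\begin{equation}\label{close}
\|v_y-(-1)^kv_x\|^2\le4k\ep\le 1/40\qquad\text{for } y\in W_k(x),\ k\le2J.
\end{equation}
Let $g$ be a standard Gaussian vector, and define
$$T_k(x)=\max_{y\in W_k(x)}\langle g,v_y\rangle,\qquad \mu_k(x)=\EE\, T_k(x),\qquad I_k=\{x:\ T_k(x)>T_{k+1}(x)\}.$$

Each set $I_k$ is independent. Indeed, if $xx'$ is an edge, then $W_k(x')\subseteq W_{k+1}(x)$ and $W_k(x)\subseteq W_{k+1}(x')$. So $x,x'\in I_k$ would give
$$T_k(x)>T_{k+1}(x)\ge T_k(x')>T_{k+1}(x')\ge T_k(x).$$
We show that some $I_k$ has large expected size.

Fix a vertex $x$. Call $k\in\{0,\dots,2J-1\}$ \emph{good} for $x$ if $\mu_{k+1}(x)-\mu_k(x)\le s$. Since $W_k(x)\subseteq W_{k+2}(x)$, the $J$ differences $\mu_{2j+2}(x)-\mu_{2j}(x)$, $0\le j<J$, are non-negative. Their sum is $\mu_{2J}(x)\le\sqrt{2\log n}\le Js$, so at least half of them are at most $2s$. For each such $j$, one of $2j$ and $2j+1$ is good. Thus at least a quarter of the $2J$ values of $k$ are good for $x$.

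For $k\le 2J$ put
$$Z_k=T_k(x)-(-1)^k\langle g,v_x\rangle-\mu_k(x)=\max_{y\in W_k(x)}\langle g,v_y-(-1)^kv_x\rangle-\mu_k(x).$$
This function of $g$ has mean zero, and it is $40^{-1/2}$-Lipschitz by~\eqref{close}. So each of the events $Z_k>s/2$ and $Z_k<-s/2$ has probability at most $e^{-5s^2}$. If $k$ is good for $x$, then
$$T_k(x)-T_{k+1}(x)\ge 2(-1)^k\langle g,v_x\rangle-s+Z_k-Z_{k+1}.$$
Hence $x\in I_k$ whenever $(-1)^k\langle g,v_x\rangle>s$, $Z_k\ge-s/2$ and $Z_{k+1}\le s/2$. As $s\ge1$, a standard normal variable lies in $(s,2s)$ with probability at least $e^{-2s^2}/3$. Therefore
$$\PP(x\in I_k)\ge\tfrac13e^{-2s^2}-2e^{-5s^2}\ge\tfrac15e^{-2s^2}.$$
Averaging over $k$ and summing over $x$, we find a $k$ with $\EE|I_k|\ge ne^{-2s^2}/20$. Since $2s^2\le2+4\cdot640^2\ep^2\log n$ and $20e^2<150$, the lemma follows.
\end{proof}

We will apply Lemma~\ref{cube} in the following form.

\begin{lemma}\label{dense}
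Let $n\ge3$, let $A,B$ be disjoint non-empty vertex sets in a graph $F$ on at most $n$ vertices, and let $\rho=\alpha(F[A])/|A|$. Suppose that $\beta\ge\rho$, that $d(A,B)\ge1/2-\beta$, and that the ends of each edge of $F[A]$ have at most $\beta|B|$ common neighbors in $B$. Then
$$\beta\ge c_0\lambda(n,\rho),\qquad\text{where } c_0=5\cdot10^{-6}.$$
\end{lemma}

\begin{proof}
Since $\lambda(n,\rho)\le\sqrt2$, we may assume that $\beta\le300^{-2}$. For $x\in A$ let
$$z(x)=\frac{1+\beta}{2}-\frac{\deg(x,B)}{|B|}.$$
The average of $z$ is at most $3\beta/2$. We have $z\ge-1/2$, and the vertices with $z(x)<0$ form an independent set. So the average of $\max\{z,0\}$ is at most $3\beta/2+\rho/2\le2\beta$. Consequently, the set $A^*=\{x\in A: z(x)\le4\beta\}$ contains at least half of $A$. Each of its vertices has at least $(1/2-7\beta/2)|B|$ neighbors in $B$.

Assign to $x\in A^*$ the vector in $\{-1,1\}^B$ that equals $1$ exactly on $N(x)\cap B$. If $x,x'\in A^*$ are adjacent, then the number of coordinates in which their vectors agree is
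$$|B|-\deg(x,B)-\deg(x',B)+2|N(x)\cap N(x')\cap B|\le9\beta|B|.$$
Lemma~\ref{cube}, applied to $F[A^*]$, yields $\rho\ge n^{-81C_0\beta^2}/300$. As $\rho\le300^{-2}$, this implies
$$\log(1/\rho)\le162C_0\beta^2\log n.$$
Moreover, $\log\log n=\log(\beta^2\log n)+2\log(1/\beta)\le\beta^2\log n+2\log(1/\rho)$. It follows that $\lambda(n,\rho)^2\le(1+486C_0)\beta^2<10^9\beta^2$, which is stronger than claimed.
\end{proof}

\section{Proof of the main theorem}\label{proof}

In view of Lemma~\ref{reduce}, our main task is to understand an $m$-bounded graph $H=(V,E)$ on $u\ge100m$ vertices with
$$\delta(H)>d,\qquad\text{where } d=\frac{9u+78m}{37}.$$
We fix such a graph. Steps 1--3 use nothing else about $H$, and $K_4$-freeness is first needed in Step 4.

\medskip

\noindent{\bf Step 1.} Call a set of vertices \emph{sparse} if it induces a subgraph of maximum degree at most $m$. Let $S$ be a sparse set of maximum size, and put $s=|S|$. Neighborhoods are sparse, so $s>d$. For $U\subseteq V$ let
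$$L(U)=\{y\in V:\ \deg(y,U)>|U|/3+m\}.$$
By Observation~\ref{basic}(b) and (c), the set $L(U)$ spans no triangle, and so $|L(U)|\le s$. By definition,
\begin{equation}\label{grow}
|U\cup N(t)|>\tfrac23|U|+d-m\qquad\text{for every } t\notin L(U).
\end{equation}
Given vertices $t_1,\dots,t_k$, where $k\ge0$, define
$$X_k=S\cap N(t_1)\cap\dots\cap N(t_k),\qquad U_k=S\cup N(t_1)\cup\dots\cup N(t_k).$$
Every vertex of $X_k$ has at most $(k+1)m$ neighbors in $U_k$. If $|X_k|>m$, then $X_k$ spans an edge. Applying Observation~\ref{basic}(a) to this edge and $V-U_k$ we see that
\begin{equation}\label{limit}
|U_k|<u-2d+(2k+3)m\qquad\text{whenever } |X_k|>m.
\end{equation}

We need one more inequality. Let $0\le r\le|X_k|/2$, and suppose that every vertex outside $L(U_k)$ has at most $r$ neighbors in $X_k$. Put $\ell=|L(U_k)-U_k|\le s$. Counting the edges between $X_k$ and $V-U_k$ with the help of Observation~\ref{basic}(d) gives
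$$|X_k|\bigl(d-(k+1)m\bigr)\le\frac{|X_k|\ell+m|X_k|+m\ell}{2}+r\bigl(u-|U_k|-\ell\bigr).$$
The right side is increasing in $\ell$, so under this supposition
\begin{equation}\label{average}
|X_k|\Bigl(d-\bigl(k+\tfrac32\bigr)m-\frac s2\Bigr)\le\frac{ms}{2}+r\bigl(u-|U_k|-s\bigr).
\end{equation}

\begin{claim}\label{large}
We have $s\ge15u/37$.
\end{claim}

\begin{proof}
Suppose not, and write $s=\theta u/37$, where $9<\theta<15$.

There is a vertex $t_1\notin L(S)$ with more than $3s/14$ neighbors in $S$. Otherwise~\eqref{average}, with $k=0$ and $r=3s/14$, would give $d-2m\le(3u+s)/14<9u/37$, whereas $d-2m=(9u+4m)/37$. With this choice, using~\eqref{grow},
$$|X_1|>3s/14>2m\qquad\text{and}\qquad |U_1|>\tfrac23s+d-m.$$

Next we show that some $t_2\notin L(U_1)$ has more than $m$ neighbors in $X_1$. Otherwise~\eqref{average}, with $k=1$ and $r=m$, would give
$$|X_1|\Bigl(d-\frac52m-\frac s2\Bigr)<m\Bigl(u-d+m-\frac76s\Bigr).$$
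Here $m\le u/100$, $d-\frac52m=(9u-14.5m)/37>8.85u/37$ and $u-d+m<28u/37$. Hence
$$\frac{3\theta}{14}\Bigl(8.85-\frac\theta2\Bigr)<0.37\Bigl(28-\frac{7\theta}{6}\Bigr).$$
At $\theta=9$ the left side exceeds $8.3$ and the right side is below $6.5$. At $\theta=15$ the left side exceeds $4.3$ and the right side is below $3.9$. The left side is concave and the right side is linear, so the inequality fails on the whole interval. Thus $t_2$ exists.

Now $|X_2|>m$. Using~\eqref{grow}, $s>d$ and~\eqref{limit} we get
$$\frac{19}{9}d-\frac53m<\frac49s+\frac53(d-m)<|U_2|<u-2d+7m.$$
This says $37d<9u+78m$, contradicting the definition of $d$.
\end{proof}

\noindent{\bf Step 2.} Let $A$ be the set of vertices with at most $m$ neighbors in $S$, and let $B=V-A$.

\begin{claim}\label{parts}
Both $H[A]$ and $H[B]$ are triangle-free.
\end{claim}

\begin{proof}
A vertex of $A$ has more than $d-m$ neighbors in $V-S$. By Claim~\ref{large},
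$$|V-S|/3+m\le 22u/111+m<d-m.$$
So $A\subseteq L(V-S)$. If some $t_1\in B$ were not in $L(S)$, then~\eqref{grow} and~\eqref{limit} with $k=1$ would give $\frac23s<u-3d+6m<10u/37$, contradicting Claim~\ref{large}. So $B\subseteq L(S)$. Now apply Observation~\ref{basic}(b).
\end{proof}

\noindent{\bf Step 3.} Put $a=|A|$ and $b=|B|$. By Claim~\ref{parts} every vertex has at most $m$ neighbors in its own part, and hence more than $d-m>m$ neighbors in the other part. In particular, both parts span an edge. Observation~\ref{basic}(a) now gives $a,b>2d-3m=(18u+45m)/37$. Since $a+b=u$, we conclude that
\begin{equation}\label{sizes}
\frac{18u}{37}+m<a,b<\frac{19u}{37}-m.
\end{equation}

\begin{claim}\label{five}
Neither $H[A]$ nor $H[B]$ contains a cycle of length 5.
\end{claim}

\begin{proof}
Suppose that $H[A]$ contains a 5-cycle. A vertex of $B$ with $i$ neighbors on the cycle forms a triangle with at least $i-2$ of its edges. Each of the five edges is in at most $m$ triangles, so at most $2b+5m$ edges join the cycle to $B$. Hence $2b>5d-10m>45u/37$, contradicting~\eqref{sizes}. The case of $H[B]$ is symmetric.
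\end{proof}

\noindent{\bf Step 4.} From here on we assume that $H$ is $K_4$-free. Let $A'$ and $B'$ be the sets of non-isolated vertices of $H[A]$ and $H[B]$, respectively, and put
$$p=m-|A-A'|,\qquad q=m-|B-B'|.$$
The isolated vertices of $H[A]$ can be added to any independent subset of $A'$, and similarly for $B$. So
$$1\le\alpha(H[A'])\le p\le m\qquad\text{and}\qquad1\le\alpha(H[B'])\le q\le m.$$
Write $a'=|A'|=a-m+p$ and $b'=|B'|=b-m+q$; both exceed $18u/37$ by~\eqref{sizes}. Since $H$ is $K_4$-free, the ends of an edge in $A'$ have at most $q$ common neighbors in $B'$, and the ends of an edge in $B'$ have at most $p$ common neighbors in $A'$. Finally, let
$$R=\frac{a'b'}{2}-e(A',B').$$
The next claim shows that the deficit controls all three of $p$, $q$ and $R$.

\begin{claim}\label{deficit}
We have $D(H)\ge R$ and $D(H)\ge(p+q)u/11$.
\end{claim}

\begin{proof}
By Claims~\ref{parts} and~\ref{five} and Lemma~\ref{short}, there are at most $p^2+q^2$ edges inside the two parts. Hence
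$$e(H)\le ab-a'b'+e(A',B')+p^2+q^2=ab-\frac{a'b'}{2}-R+p^2+q^2.$$
We have $a'b'\ge(a-m)(b-m)+p(b-m)+q(a-m)$ and
$$ab-\frac{(a-m)(b-m)}{2}=\frac{ab+mu-m^2}{2}\le\frac{u^2}{8}+\frac{mu-m^2}{2}.$$
Using also $p,q\le m$, we obtain
\begin{equation}\label{count}
D(H)\ge R+\frac{p(b-3m)}{2}+\frac{q(a-3m)}{2}.
\end{equation}
This proves the first assertion.

For the second we bound $R$ from below. If $xx'$ is an edge in $A'$, then
\begin{equation}\label{pair}
\deg(x,B')+\deg(x',B')\le b'+q.
\end{equation}
So the vertices of $A'$ with more than $(b'+q)/2$ neighbors in $B'$ form an independent set, and there are at most $p$ of them. Such a vertex $x$ has a neighbor $x'\in A'$, and $\deg(x',B')>d-2m>9u/37$. By~\eqref{pair} and~\eqref{sizes},
$$\deg(x,B')-\frac{b'+q}{2}<\frac{b+m}{2}-\frac{9u}{37}<\frac{u}{74}.$$
It follows that $R\ge-qa/2-pu/74$. By symmetry $R\ge-pb/2-qu/74$. Substituting the average of these two bounds into~\eqref{count} gives
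$$D(H)\ge p\Bigl(\frac b4-\frac{3m}{2}-\frac u{148}\Bigr)+q\Bigl(\frac a4-\frac{3m}{2}-\frac u{148}\Bigr)\ge(p+q)u\Bigl(\frac{17}{148}-\frac{3}{200}\Bigr)\ge\frac{(p+q)u}{11}.\qedhere$$
\end{proof}

\noindent{\bf Step 5.} Now let $G$ be as in Theorem~\ref{main}. Since $\lambda(n,\alpha)\le\sqrt2$, we may assume that $D(G)<n^2/25000$. Let $H$ be the subgraph given by Lemma~\ref{reduce}, and apply Steps 1--4 to it. Claim~\ref{deficit} shows that $D(H)>0$, so Lemma~\ref{reduce} gives $D(G)\ge D(H)$ and $u\ge0.96n$.

Put $\beta=23D(H)/u^2$ and $\rho=\alpha(H[A'])/a'$. From Claim~\ref{deficit} and $a',b'>18u/37$ we get
$$\rho\le\frac{p}{a'}\le\beta,\qquad\frac{q}{b'}\le\beta,\qquad d(A',B')=\frac12-\frac{R}{a'b'}\ge\frac12-\beta.$$
Thus Lemma~\ref{dense} applies to $A'$ and $B'$, and $\beta\ge c_0\lambda(n,\rho)$. We also have $\rho\le37m/(18u)\le3\alpha$. As $\alpha\le1/600$, this implies $\log(1/\rho)\ge\frac12\log(1/\alpha)$, and so $\lambda(n,\rho)\ge\lambda(n,\alpha)/\sqrt2$. Altogether
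$$D(G)\ge D(H)=\frac{\beta u^2}{23}\ge\frac{0.96^2\,c_0}{23\sqrt2}\,\lambda(n,\alpha)n^2\ge10^{-7}\lambda(n,\alpha)n^2,$$
and Theorem~\ref{main} is proved. \qed

\section{On the sharpness of the bounds}\label{sharp}

\subsection{The error term and the range of $\alpha$}

We first recall from~\cite[Section 9]{FLZ} how~\eqref{lower} is obtained. It rests on the following quantitative form of the Bollob\'as-Erd\H os construction (Corollary 8.9 in~\cite{FLZ}, see also Section 2 of~\cite{LR}). There is a constant $C_1$ such that for all large $n$ some $K_4$-free graph on $n$ vertices has at least $(1/8-C_1\xi)n^2$ edges, has independence number at most $C_1\xi n$, and has a partition into two sets spanning no triangle.

Let $k=m-\lceil C_1\xi n\rceil$, which is non-negative in the range of~\eqref{lower} if $C\ge C_1$. Take the above graph on $n-2k$ vertices. Add $k$ new vertices to each part, and join each new vertex to all vertices, old and new, of the other part. A $K_4$ would need two vertices in each part, so it could not contain a new vertex; hence there is none. For large $n$ the function $n\xi(n)$ is increasing, so the independence number is at most $k+C_1\xi n\le m$. The number of edges is at least
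$$\frac{(n-2k)^2}{8}+k(n-2k)+k^2-C_1\xi n^2=\frac{n^2}{8}+\frac{kn-k^2}{2}-C_1\xi n^2,$$
which gives~\eqref{lower}.

\begin{proof}[Proof of Corollary~\ref{window}]
Let $G$ be $K_4$-free with at least $n^2/8$ edges, and let $\alpha=\alpha(G)/n$. Either $\alpha>1/600$, or Theorem~\ref{main} gives $\alpha/2\ge10^{-7}\sqrt{\log\log n/\log n}$. This proves the lower bound for $w(n)$, and the upper bound is that of Theorem~\ref{FLZthm}. The formula for $RT(n,K_4,m)$ follows from Theorem~\ref{main} and~\eqref{lower}.
\end{proof}

Concerning the range of $\alpha$, consider the graph on $\mathbb Z_{127}$ in which two elements are adjacent if their difference is a non-zero cube. It is $K_4$-free, has $2667$ edges, and has independence number $11$, see~\cite{HI,RX}. Since
$$\frac{127^2}{8}+\frac{11\cdot127-11^2}{2}<2655,$$
its balanced blow-ups have $\alpha=11/127$ and exceed $n^2/8+(\alpha-\alpha^2)n^2/2$ by $\Omega(n^2)$ edges. So the best constant in place of $1/600$ in Theorem~\ref{main} is at most $11/127$. We do not know its value.

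\subsection{Proof of Theorem~\ref{book}}

\noindent{\bf The lower bound.} Let $G$ be $m$-bounded with $e(G)\ge n^2/8$. We may assume that $m\le10^{-5}n$. Then $D(G)\le mn/2<n^2/25000$, so Lemma~\ref{reduce} gives a subgraph $H$ on $u$ vertices. Let $A,B$ be its parts from Steps 1--3. At most $mu/2$ edges lie inside the parts, and $e(A,B)\le u^2/8+mu/2$ by Observation~\ref{basic}(d). Hence $D(H)\ge-mn$, and Lemma~\ref{reduce} gives $n-u\le1425m$. Together with~\eqref{sizes} this shows that $a,b\ge0.47n$.

On the other hand $D(H)\le D(G)\le mn/2$, and so
$$e(A,B)\ge e(H)-\frac{mu}{2}\ge\frac{u^2}{8}-\frac{m^2}{2}-\frac{mn}{2}\ge\frac{ab}{2}-mn.$$
Therefore Lemma~\ref{dense} applies to $A$ and $B$ with $\beta=5m/n$. It yields
$$m\ge10^{-6}\,n\sqrt{\log\log n/\log n}.$$

\medskip

\noindent{\bf The upper bound.} Let $n$ be large, and set
$$h=\lfloor\tfrac14\log_2n\rfloor,\qquad t=\sqrt{h\log h},\qquad r=\lfloor n/(h2^{h+1})\rfloor.$$
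For every $x\in\{-1,1\}^h$ and $1\le i\le h$ take two sets $A_{x,i}$ and $B_{x,i}$ of $r$ vertices each, all of them disjoint. Let $A$ be the union of the sets $A_{x,i}$, and let $B$ be the union of the sets $B_{x,i}$. Add fewer than $h2^{h+1}\le n^{1/3}$ isolated vertices to reach order $n$. The edges are as follows.
\begin{itemize}
\item Join $A_{x,i}$ completely to $B_{y,j}$ if $x_j=y_i$.
\item Join $A_{x,i}$ completely to $A_{x',i}$, and $B_{x,i}$ completely to $B_{x',i}$, if $x$ and $x'$ agree in at most $t$ coordinates.
\end{itemize}

Each vertex of $A$ is adjacent to exactly half of $B$, so $e(A,B)\ge n^2/8-n^{4/3}/4$. Each vertex of $A\cup B$ has at least $r\ge n^{2/3}-1$ neighbors in its own part. Thus the graph has more than $n^2/8$ edges.

A vertex has at most $n/(2h)$ neighbors in its own part, so an edge between $A$ and $B$ lies in at most $n/h$ triangles. Consider an edge between $A_{x,i}$ and $A_{x',i}$. It can form a triangle with a vertex of $B_{y,j}$ only if $x_j=x'_j$, which holds for at most $t$ values of $j$. So this edge is in at most $(t+1)n/(2h)$ triangles. The same holds for the edges inside $B$.

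Finally, take an independent set, fix $i$, and let $X$ be the set of those $x$ for which it meets $A_{x,i}$. The Hamming distance between $X$ and $-X$ is larger than $t$. Suppose that $X$ is non-empty, and let $\varphi$ be the Hamming distance from $X$, regarded as a function on the cube with the uniform measure. Then $\varphi$ differs from its mean by at least $t/2$, in a fixed direction, either on all of $X$ or on all of $-X$. The bounded differences inequality~\cite[Theorem 6.2]{BLM} gives $|X|\le e^{-t^2/(2h)}2^h=2^h/\sqrt h$. The same argument applies in $B$, so the independence number is at most $n/\sqrt h+n^{1/3}$.

Hence the graph is $m$-bounded for some $m=O\bigl(n\sqrt{\log h/h}\,\bigr)=O\bigl(n\sqrt{\log\log n/\log n}\,\bigr)$. \qed

\medskip

The graph just constructed contains copies of $K_4$, so it gives no upper bound for $w(n)$. The exact order of $w(n)$, between the two bounds of Corollary~\ref{window}, remains open.

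\end{document}
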